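# Rubey's lattice for every Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduced pipe dreams of a permutation form a lattice under generalized ladder moves. We extend this theorem to the reduced subwords of any alternating word in any Coxeter group, finite or infinite, with explicit formulas for joins and meets. We prove that all these lattices are congruence uniform, which strengthens the known results even for pipe dreams. As an application, we prove a conjecture of Bergeron, Cartier, Ceballos and Pilaud on congruences of the weak order.

## 1. Introduction

### Previous results

Rubey [Ru] conjectured that the reduced pipe dreams of a permutation form a lattice under generalized ladder moves. Billey, McCausland and Minnerath [BMM] proved this and gave a recursive join algorithm. Independently, Axelrod-Freed, Defant, Mularczyk, Nguyen and Tung [ADMNT] proved more: the lattice is semidistributive and polygonal, and its polygons are diamonds or pentagons. These are the strongest previous results I know, and they concern only symmetric groups.

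Bergeron, Cartier, Ceballos and Pilaud [BCCP] constructed a different lattice, on acyclic pipe dreams, as a quotient of a weak order interval. They conjectured an extension to alternating words in all finite Coxeter groups. Cartier [Ca] treated type A.

### Definitions

Let $(W,S)$ be a Coxeter system and put $a_{st}=2\cos(\pi/m_{st})$ for $s\ne t$. We use the geometric representation, with $(\alpha_s,\alpha_s)=2$ and $(\alpha_s,\alpha_t)=-a_{st}$. Put $\operatorname{Inv}w=\Phi^+\cap w\Phi^-$. The weak order is containment of inversion sets. Every root in the convex cone spanned by $\operatorname{Inv}w$ belongs to $\operatorname{Inv}w$.

A word $Q=(s_1,\dots,s_N)$ in $S$ is **alternating** if the occurrences of any two noncommuting generators alternate in $Q$.

For a finite set $D$ of positions, let $w(D)$ be the product of its letters in order. Call $D$ *reduced* if $\ell(w(D))=|D|$. Positions in $D$ are *crosses*, and the others are *bumps*. Write $D_{<x}=\{y\in D:y<x\}$, and similarly for other inequalities. Put
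$$\rho_D(x)=w(D_{<x})\alpha_{s_x},\qquad \mathcal R(Q,w)=\{D\subseteq[1,N]: D\text{ reduced},\ w(D)=w\}.$$
The complements of these sets are the facets of a subword complex [KM].

**Definition.** Let $D$ be reduced, and let $p<j$ with $p\notin D$ and $j\in D$. For $p\le x<j$ put $\eta_x=w(D\cap(x,j))\alpha_{s_j}$. Passing from $D$ to $E=(D\setminus\{j\})\cup\{p\}$ is a **ladder move into $p$** if:

- **(L1)** $\eta_p=\alpha_{s_p}$;
- **(L2)** for each bump $x\in(p,j)$, the coefficient of $\alpha_{s_x}$ in $\eta_x$ is zero.

Condition (L1) is the usual condition for a flip, and it makes $E$ reduced with $w(E)=w(D)$. Write $D\le E$ if a sequence of ladder moves leads from $D$ to $E$.

### New results

Assume that $Q$ is alternating and $\mathcal R(Q,w)\neq\varnothing$.

**Theorem A.** *For every Coxeter group, $\mathcal R(Q,w)$ is a lattice whose cover relations are the ladder moves.*

Theorem 5.2 describes the order, joins and meets explicitly.

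A *polygon* is an interval whose Hasse diagram is a cycle. A lattice is *polygonal* if $[D,E_1\vee E_2]$ is a polygon whenever distinct $E_1,E_2$ cover $D$, and dually. A finite lattice is *congruence uniform* if it arises from the one-element lattice by successively doubling intervals. This is strictly stronger than semidistributivity.

**Theorem B.** *The lattice $\mathcal R(Q,w)$ is congruence uniform and polygonal. Every polygon has a side of length two. If $W$ is simply laced, every polygon is a diamond or a pentagon.*

Now let $W$ be finite. By [BCCP, Theorem B], for each $\pi$ in the weak order interval $[e,w]$ there is a unique $D=\kappa(\pi)\in\mathcal R(Q,w)$ with $\rho_D(x)\in\pi\Phi^+$ for all bumps $x\in[1,N]$.

**Theorem C.** *For finite $W$, the map $\kappa:[e,w]\to\mathcal R(Q,w)$ is a lattice homomorphism.*

In particular, the fibres of $\kappa$ form a lattice congruence. This is Conjecture A of [BCCP]. It also follows that the lattice of acyclic pipe dreams is a sublattice of Rubey's lattice.

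### Recovering Rubey's order

Let $W=\mathfrak S_n$, with generators $\sigma_i$. Label the cell $(i,k)$, for $i+k\le n$, by $\sigma_{i+k-1}$. Reading rows from top to bottom, each from right to left, gives the alternating word
$$Q=(\sigma_{n-1}\cdots\sigma_1)(\sigma_{n-1}\cdots\sigma_2)\cdots(\sigma_{n-1}).$$
Reduced pipe dreams are the wiring diagrams of the elements of $\mathcal R(Q,w)$.

Suppose the two pipes crossing at $j$ occupy levels $b<b'$ just after position $x$. Then $\eta_x=\alpha_{\sigma_b}+\dots+\alpha_{\sigma_{b'-1}}$. So (L1) says that these pipes touch at $p$. Condition (L2) says that no other bump has its centre in the region they enclose between $j$ and $p$.

Follow the pipes northeast from $j$. The upper one starts north and the lower one starts east. Before $p$, (L2) forbids the upper pipe to turn from east to north, and the lower pipe to turn from north to east. Hence each turns exactly once. They therefore bound a rectangle consisting of crosses, except at $p$ and the two turns. This is the generalized ladder move of [BMM, §2]. Conversely, such a rectangle satisfies (L1) and (L2).

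### Method

We attach a convex cone to each subword and show that the order is containment of cones. This is modelled on the description of weak order joins by cones of inversions (see [HL]) and on Mizuno's realization of the weak order through preprojective algebras [Mi]. We use graded versions of the standard reflection functors (see [BK]), together with an unfolding in the spirit of Lusztig [Lu]. Recursion on the first position also underlies the algorithm of [BMM]. No result of [BMM] or [ADMNT] is used.

## 2. Graded roots

Passing to a parabolic subgroup, we may assume that every generator occurs in $Q$ and that $Q$ is nonempty. Let $c$ and $c'$ list $S$ in order of first and last occurrence in $Q$. Then $\cdots cc\,Q\,c'c'\cdots$ is an alternating word $(s_x)_{x\in\mathbb Z}$. From now on, positions, including bumps, range over $\mathbb Z$.

Let $x^+$ and $x^-$ be the next and previous positions with letter $s_x$. If $s_x$ and $s_y$ do not commute, alternation gives
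$$x<y<x^+\iff y<x^+<y^+.\tag{1}$$

Let $V=\bigoplus_{x\in\mathbb Z}\mathbb Re_x$. A subscript, as in $V_{\ge p}$, restricts the support, and $V^+$ denotes the nonnegative vectors. Define linear maps by $qe_x=e_{x^+}$ and $\bar e_x=\alpha_{s_x}$.

For $s\in S$, let $T_s$ change only the coordinates with letter $s$, by the rule
$$(T_sv)_x=-v_{x^+}+\sum_{x<y<x^+}a_{ss_y}v_y\qquad(s_x=s).$$
This is a form of the Burau representation. The map $T_s$ is invertible, commutes with $q$ by (1), and satisfies $\overline{T_sv}=s\bar v$. Directly from the formula,
$$T_{s_p}e_p=-q^{-1}e_p,\qquad T_{s_p}V_{>p}=V_{\ge p},\qquad T_{s_p}^{-1}V_{<p}=V_{\le p}.\tag{2}$$
Let $T_D$ be the product of the $T_{s_x}$, for $x\in D$, in order. By (2), if $y<x$ and $B\subseteq(y,x)$, then
$$T_Be_x\in V_{>y},\qquad T_B^{-1}e_y\in V_{<x}.\tag{3}$$

For reduced $D$ define
$$r_D(x)=T_{D_{<x}}e_x,\qquad \omega_{D,x}(v)=(T_{D_{<x}}^{-1}v)_x,$$
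$$K(D)=\operatorname{cone}\{q^kr_D(x):x\in D,\ k\ge0\},\qquad K^*(D)=\operatorname{cone}\{q^kr_D(x):x\in D,\ k<0\}.$$
Then $\overline{r_D(x)}=\rho_D(x)$ and $\overline{K(D)}=\operatorname{cone}\operatorname{Inv}w(D)$. Hence $K(D)\subseteq K(E)$ implies $w(D)\le w(E)$. Also,
$$K(D)=K(D_{<x})+T_{D_{<x}}K(D_{\ge x}),\qquad K(D_{\ge x})\subseteq V_{\ge x}.\tag{4}$$
We abbreviate $K(\{p\})=\operatorname{cone}\{q^ke_p:k\ge0\}$ by $P_p$.

**Reversal.** Reading the word backwards turns a ladder move $D\to E$ into a ladder move $E\to D$, because $\eta_x=w(D\cap(p,x))^{-1}\alpha_{s_p}$ at each bump $x\in(p,j)$. So $\mathcal R(Q^{\rm rev},w^{-1})$ is dual to $\mathcal R(Q,w)$. Reversal replaces $q$ and $T_s$ by their inverses. Thus $r_D^{\rm rev}(x)=T_{D_{>x}}^{-1}e_x$, and (2) gives
$$K^*(D)=-T_DK^{\rm rev}(D).\tag{5}$$

**Lemma 2.1.** *If $U$ is a product of operators $T_t$ and $Ue_j=qe_p$, then $UT_{s_j}=T_{s_p}U$.*

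*Proof.* Define a bilinear form by
$$\chi(v,e_x)=v_x+v_{x^+}-\sum_{x<y<x^+}a_{s_xs_y}v_y.$$
Then $T_sv=v-\sum_{s_x=s}\chi(v,e_x)e_x$, and (1) gives $\chi(e_{x^+},v)=\chi(v,e_x)$. If $s_x=s$, then $\chi(T_sv,e_x)=-\chi(v,e_{x^+})$. Therefore
$$\chi(T_sv,T_sv')=\chi(T_sv,v')+\sum_{s_x=s}\chi(v,e_{x^+})\chi(v',e_x)=\chi(v,v').$$
So $U$ preserves $\chi$ and maps $\{q^ke_j\}_{k\in\mathbb Z}$ onto $\{q^ke_p\}_{k\in\mathbb Z}$. The expression of $T_s$ in terms of $\chi$ finishes the proof. ∎

## 3. The greedy subword of a cone

Call a convex cone $K$ **admissible** if $qK\subseteq K$, $K\subseteq V^+_{\ge p}$ for some $p$, and $\bar K\subseteq\operatorname{cone}\operatorname{Inv}u$ for some $u\in W$.

Define its **greedy subword** $G=G(K)$ by scanning $x=p,p+1,\dots$ and putting
$$x\in G\iff T_{G_{<x}}e_x\in K.$$
This does not depend on $p$. Each selected root $\rho_G(x)$ lies in $\operatorname{Inv}u$. Hence $G$ is finite and reduced, with $w(G)\le u$. Clearly $K(G)\subseteq K$.

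We will show that $K(G)$ is the largest cone of the form $K(D)$ inside $K$.

### Modules

Choose a finite set $\Lambda$, a vector $d\in\mathbb R_{>0}^\Lambda$, and symmetric nonnegative integer $\Lambda\times\Lambda$ matrices $A^{st}=A^{ts}$ with $A^{st}d=a_{st}d$.

If $W$ is simply laced, a one-element set $\Lambda$ suffices. In general, let $\Lambda$ be the product of the paths on $\{1,\dots,m_{st}-1\}$, over all pairs with $m_{st}<\infty$. Put $d_\lambda=\prod\sin(\pi\lambda_{st}/m_{st})$. Let $A^{st}$ be adjacency in the factor indexed by $\{s,t\}$, or $2I$ if $m_{st}=\infty$.

Form a multigraph on $S\times\Lambda$ with $A^{st}_{\lambda\mu}$ edges between $(s,\lambda)$ and $(t,\mu)$. Then form a quiver on $\mathbb Z\times\Lambda$: whenever $x<y<x^+$, each edge between $(s_x,\lambda)$ and $(s_y,\mu)$ gives an arrow $(y,\mu)\to(x,\lambda)$. By (1), the same edge gives an arrow $(x^+,\lambda)\to(y,\mu)$. This matches the arrows into $(x,\lambda)$ with the arrows out of $(x^+,\lambda)$.

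A complex representation $M$ of this quiver therefore has maps
$$M_{x^+,\lambda}\xrightarrow{\ \rm out\ }\widetilde M_{x,\lambda}:=\bigoplus_{(y,\mu)\to(x,\lambda)}M_{y,\mu}\xrightarrow{\ \rm in\ }M_{x,\lambda}.$$
A **module** is a representation of finite total dimension in which all these composites vanish. Its dimension vector is
$$[M]=\sum_{x,\lambda}d_\lambda(\dim M_{x,\lambda})e_x.$$
The choice of $d$ gives
$$\sum_\lambda d_\lambda\dim\widetilde M_{x,\lambda}=\sum_{x<y<x^+}a_{s_xs_y}[M]_y.\tag{6}$$

Fix $s\in S$ and suppress $\lambda$. For $s_x=s$, let $\partial$ be the composite $\widetilde M_{x^+}\to M_{x^+}\to\widetilde M_x$. Define two functors that alter only the vertices with letter $s$.

- $\Sigma^+$ replaces $M_x$ by $\operatorname{coker}(M_{x^+}\to\widetilde M_x)$. The new "in" maps are the projections, and the new "out" maps are induced by $\partial$.
- $\Sigma^-$ replaces $M_{x^+}$ by $\ker(\widetilde M_x\to M_x)$. The new "out" maps are the inclusions, and the new "in" maps are induced by $\partial$.

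The relations at letter $s$ hold by construction. The other relations involve these vertices only through the maps $\partial$, which are unchanged. So both functors produce modules.

Call $M$ **$s$-free** if it has no nonzero submodule supported on the letter $s$. Equivalently, its "out" maps from vertices with letter $s$ are injective. The definitions and (6) give the following facts.

- **(R1)** If $M$ is $s$-free, then $[\Sigma^+M]=T_s[M]$ and $\Sigma^-\Sigma^+M\cong M$.
- **(R2)** The module $\Sigma^-M$ is $s$-free, and $\Sigma^-$ takes submodules to submodules. Moreover, $\Sigma^+\Sigma^-M$ is the submodule of $M$ obtained by replacing each $M_x$ with $s_x=s$ by the image of "in".
- **(R3)** The "in" maps induce a homomorphism $\Sigma^+M\to M$ that is the identity away from the letter $s$.

Consequently, if $s=s_p$ and $[M]\in V_{\ge p}$, then (R1), (R2) and (2) give
$$[\Sigma^-M]\in V_{>p},\qquad [M]\in P_p+T_s[\Sigma^-M].\tag{7}$$

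For a cone $K$, let $\mathcal F(K)$ be the class of modules all of whose submodules have dimension vector in $K$.

**Lemma 3.1.** *For reduced $D$, every generator $q^kr_D(x)$ of $K(D)$ is a positive multiple of $[M]$ for some $M\in\mathcal F(K(D))$. In particular, $K(D)$ is admissible and $K^*(D)\subseteq V^+$.*

*Proof.* Induct on $|D|$. Let $p=\min D$, $s=s_p$ and $D'=D_{>p}$. For $x=p$, take a one-dimensional module.

For $x\in D'$, choose $M'\in\mathcal F(K(D'))$ representing $q^kr_{D'}(x)$. Since $D$ is reduced, $\alpha_s\notin\operatorname{Inv}w(D')$, so $M'$ is $s$-free. Put $M=\Sigma^+M'$. Then $[M]=T_s[M']\in V_{\ge p}$ is a positive multiple of $q^kr_D(x)$. If $L\subseteq M$, then $\Sigma^-L$ embeds in $M'$. By (7), $[L]\in P_p+T_sK(D')=K(D)$. ∎

**Proposition 3.2.** *Let $K$ be admissible and $G=G(K)$.*

1. *Every $M\in\mathcal F(K)$ has $[M]\in K(G)$.*
2. *If $D$ is reduced and $K(D)\subseteq K$, then $K(D)\subseteq K(G)$. If also $D_{<x}=G_{<x}$, then $K(D_{\ge x})\subseteq K(G_{\ge x})$.*

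*Proof.* Put $K_x=(T_{G_{<x}}^{-1}K)\cap V_{\ge x}$. Thus $x\in G$ exactly when $e_x\in K_x$. We prove by downward induction on $x$ that
$$M\in\mathcal F(K_x)\implies[M]\in K(G_{\ge x}).\tag{8}$$

Suppose $x\notin G$ and $M\in\mathcal F(K_x)$. Arrows decrease position, so the spaces of $M$ at $x$ form a submodule. They vanish because $e_x\notin K_x$. Hence $\mathcal F(K_x)=\mathcal F(K_{x+1})$, which gives the induction step at $x$. Iterating also shows that $\mathcal F(K_x)=\{0\}$ for $x$ beyond all of $G$. This is the base case.

Suppose $x\in G$ and put $s=s_x$. Then $P_x\subseteq K_x$, and $K_{x+1}=T_s^{-1}K_x$ by (2). Let $M\in\mathcal F(K_x)$ and $L\subseteq\Sigma^-M$. The module $L$ is $s$-free and supported after $x$, so $[\Sigma^+L]=T_s[L]\in V_{\ge x}$. The homomorphism
$$\Sigma^+L\longrightarrow\Sigma^+\Sigma^-M\subseteq M$$
is injective away from the letter $s$. Its kernel therefore has dimension vector in $P_x$, and its image has dimension vector in $K_x$. Hence $T_s[L]\in K_x$.

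This proves $\Sigma^-M\in\mathcal F(K_{x+1})$. By induction and (7),
$$[M]\in P_x+T_sK(G_{>x})=K(G_{\ge x}),$$
which proves (8).

Taking $x$ very negative gives (1). If $K(D)\subseteq K$ and $D_{<x}=G_{<x}$, then $K(D_{\ge x})\subseteq K_x$ by (4). Lemma 3.1 and (8) give $K(D_{\ge x})\subseteq K(G_{\ge x})$. For very negative $x$, this says $K(D)\subseteq K(G)$. ∎

## 4. Ladder moves and cones

**Lemma 4.1.** *Let $D$ and $E$ be reduced.*

1. *The vectors $r_D(x)$, for $x\notin D$, form a basis of $V$ with coordinate functionals $\omega_{D,x}$.*
2. *For $x\notin D$, the functional $\omega_{D,x}$ is nonpositive on $K(D)$ and nonnegative on $K^*(D)$. In particular, $r_D(x)\notin K(D)$, and $G(K(D))=D$.*
3. *If $K(D)\subseteq K(E)$ and $D_{<x}=E_{<x}$, then $K(D_{\ge x})\subseteq K(E_{\ge x})$.*

*Proof.* (1) For bumps $x,y$, (3) shows that $\omega_{D,x}(r_D(y))$ is $1$ if $x=y$ and $0$ otherwise. Only finitely many $\omega_{D,x}$ are nonzero on a given $v$. If all those indexed by bumps vanish on $v$, then upward induction using (2) gives $T_{D_{<x}}^{-1}v\in V_{\ge x}$ for every $x$. Hence $v=0$.

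(2) Let $y\in D$ and $v=T_{D_{<x}}^{-1}r_D(y)$. If $y>x$, then $v\in V^+_{>x}$ by Lemma 3.1. If $y<x$, then
$$v=-qT_{D\cap(y,x)}^{-1}e_y\in-qV^+_{<x}$$
by the reversed lemma. In both cases $(q^kv)_x\le0$ for $k\ge0$, and $(q^kv)_x\ge0$ for $k<0$.

(3) Apply Proposition 3.2(2) to $K=K(E)$. ∎

**Lemma 4.2.** *Let $D$ be reduced, $p<j$, $p\notin D$ and $j\in D$. Put $\gamma=r_D(p)$ and $E=(D\setminus\{j\})\cup\{p\}$. Then $D\to E$ is a ladder move if and only if $r_D(j)=q\gamma$. In that case:*

1. *$T_E=T_D$ and $r_E(j)=-\gamma$.*
2. *At each common bump $x$, we have $\omega_{E,x}=\omega_{D,x}$, and $r_E(x)$ is either $r_D(x)$ or $r_D(x)-(\rho_D(x),\bar\gamma)\gamma$.*
3. *$K(E)=K(D)+\mathbb R_{\ge0}\gamma$ and $K^*(D)=K^*(E)+\mathbb R_{\ge0}\gamma$. Moreover, $\gamma\notin K(D)$ and $\gamma\notin K^*(E)$.*

We call $\gamma$ the **label** of the move. It is nonnegative, since $\gamma=r_E(p)\in K(E)$.

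*Proof.* By (4) we may remove the common prefix $D_{<p}$, so that $\gamma=e_p$. Put $s=s_p$. For $p\le x<j$, let $g_x=T_{D\cap(x,j)}e_j$, so $\bar g_x=\eta_x$. Let $\Omega_x=\{y:y^-\le x<y\}$. This set contains one position for each letter.

Assume (L2). We show by downward induction that $g_x$ is supported on $\Omega_x$. This holds for $x=j-1$. The set $\Omega_{x-1}$ is obtained from $\Omega_x$ by replacing $x^+$ with $x$. At a bump $x$, we have $g_{x-1}=g_x$, and its coordinate at $x^+$ vanishes by (L2). At a cross $x$, alternation shows that $T_{s_x}$ takes vectors supported on $\Omega_x$ to vectors supported on $\Omega_{x-1}$. This completes the induction. If (L1) also holds, then $g_p=e_{p^+}$, that is, $r_D(j)=q\gamma$.

Conversely, $g_p=qe_p$ implies (L1). For a bump $x\in(p,j)$, (3) gives both $g_x\in V_{>x}$ and
$$g_x=qT_{D\cap(p,x)}^{-1}e_p\in qV_{<x}.$$
So $g_x$ vanishes at all positions with letter $s_x$, which gives (L2).

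(1) This follows from Lemma 2.1 and $r_E(j)=T_sqe_p=-e_p$.

(2) For $x<p$ or $x>j$, we have $T_{E_{<x}}=T_{D_{<x}}$. For a bump $x\in(p,j)$, we have $T_{E_{<x}}=T_sT_{D_{<x}}$. Also,
$$\omega_{D,x}(q^ke_p)=(q^{k-1}g_x)_x=0\qquad(k\in\mathbb Z).$$
Thus $\omega_{E,x}=\omega_{D,x}T_s^{-1}=\omega_{D,x}$.

By Lemma 4.1(1), $r_E(x)-r_D(x)$ is now a multiple of $\gamma$. The multiple is determined by the fact that $\rho_E(x)$ is $\rho_D(x)$ or its reflection in $\bar\gamma$.

(3) The cone $K=K(D)+\mathbb R_{\ge0}e_p$ is admissible, since $qe_p\in K(D)$. We first show that $K(E)\subseteq K$. Only crosses $x\in(p,j)$ need checking. Represent $r_D(x)$ by $M\in\mathcal F(K(D_{\le x}))$. This module is $s$-free because $\{p\}\cup D_{\le x}$ is reduced. Taking the kernel and image in (R3) gives $T_s[M]\in P_p+K(D)=K$. So $r_E(x)\in K$.

For a common bump $x$, the functional $\omega_{E,x}=\omega_{D,x}$ is nonpositive on $K$ and equals $1$ on $r_E(x)$. Hence $r_E(x)\notin K$. Also $r_E(j)=-e_p\notin K$. Therefore $G(K)=E$. Proposition 3.2 gives $K(D)\subseteq K(E)$, so $K(E)=K$. Lemma 4.1 gives $\gamma\notin K(D)$.

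The assertions about $K^*$ follow by reversal and (5), since $-T_Er_E^{\rm rev}(j)=\gamma$. ∎

**Lemma 4.3.** *A bump $p$ of a reduced set $D$ admits a ladder move into it if and only if $qe_p\in K(D_{>p})$.*

*Proof.* Necessity follows from Lemma 4.2. Conversely, $qe_p$ spans an extreme ray of $V^+$. So it is a positive multiple of a generator $q^kr_{D_{>p}}(j)$. Since $r_{D_{>p}}(j)\in V_{>p}$, we have $k=0$. The multiple is $1$, because both vectors project to roots. Now apply Lemma 4.2. ∎

## 5. The lattice property

Ladder moves never increase the minimum or the maximum of a set. Thus a sequence of moves from $D$ to $E$ stays within $[\min E,\max D]$.

**Proposition 5.1.** *Let $D,E\subseteq\mathbb Z$ be reduced with $w(D)=w(E)$. Then $D\le E$ if and only if $K(D)\subseteq K(E)$.*

*Proof.* Necessity is Lemma 4.2. For sufficiency, we may assume that $D$ is nonempty. Put $p=\min E$. By (4), $p\le\min D$. Induct first on $|D|$ and then on $\min D-p$.

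If $\min D=p$, remove $p$ using Lemma 4.1(3) and apply induction. The resulting moves take place after $p$, so we can restore $p$.

Otherwise, let $E_1=G(K(E)\cap V_{>p})$. Proposition 3.2, applied to $D$ and to $\{p^+\}$, gives
$$K(D)\subseteq K(E_1)\subseteq K(E),\qquad qe_p\in K(E_1).$$
So $w(E_1)=w(E)$, and Lemma 4.3 gives a move $E_1\to E_2$ into $p$. We have
$$K(E_2)=K(E_1)+\mathbb R_{\ge0}e_p\subseteq K(E).$$
Both $(D,E_1)$ and $(E_2,E)$ have a smaller difference of minima. By induction, $D\le E_1\le E_2\le E$. ∎

The next theorem contains Theorem A.

**Theorem 5.2.** *The order on $\mathcal R(Q,w)$ is containment of the cones $K(D)$, and its covers are the ladder moves. It is a lattice, with*
$$D\vee E=G\bigl(K(D)+K(E)\bigr),\qquad D\wedge E=G\bigl(K(D)\cap K(E)\bigr).$$
*Moreover, $K(D\vee E)=K(D)+K(E)$ and $K^*(D\wedge E)=K^*(D)+K^*(E)$.*

*Proof.* Let $D\in\mathcal R(Q,w)$, and let $K\subseteq V_{\ge1}$ be an admissible cone containing $K(D)$, with $\bar K\subseteq\operatorname{cone}\operatorname{Inv}w$. Proposition 3.2 gives $K(D)\subseteq K(G(K))$, so $w(G(K))=w$. Proposition 5.1 then gives $D\le G(K)$, and therefore
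$$G(K)\in\mathcal R(Q,w).\tag{9}$$

For $K=K(D)+K(E)$, Proposition 3.2 gives $K(G(K))=K$. So $G(K)$ is the join. Meets exist by reversal. Since a common lower bound exists, (9) applies to $K(D)\cap K(E)$, and Proposition 3.2 gives the meet formula.

By Lemma 4.2(1), $T_D$ is constant on the lattice. The formula for $K^*$ therefore follows by reversal and (5).

Finally, let $D\to E$ be a move into $p$. Suppose $D\to X$ is a move into $p'$ with $X\le E$. Then
$$r_D(p')\in K(D)+\mathbb R_{\ge0}r_D(p).$$
Applying $\omega_{D,p'}$ forces $p'=p$. Thus $K(X)=K(E)$ and $X=E$. So every ladder move is a cover. ∎

**Example.** Let $m_{st}=3$, $Q=stststs$ and $w=sts$. The crosses of $D=\{1,4,5\}$ have vectors $e_1,\ e_3+e_4,\ e_4$. Those of $E=\{2,3,6\}$ have vectors $e_2,\ e_2+e_3,\ e_5$. The two cones have sum $V^+_{\ge1}$ and intersection $V^+_{\ge4}$. Hence $D\vee E=\{1,2,3\}$ and $D\wedge E=\{4,5,6\}$.

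## 6. Proof of Theorem B

Suppose $J$ is the join of some upper covers of $D$, with labels $\gamma_i=r_D(p_i)$. Then $K(J)=K(D)+\operatorname{cone}\{\gamma_i\}$, and
$$K^*(D)\cap K(J)\subseteq\operatorname{cone}\{\gamma_i\}.\tag{10}$$
Indeed, by Lemma 4.1, all coordinates $\omega_{D,x}$ are nonnegative on this intersection, and those with $x\notin\{p_i\}$ are also nonpositive.

**Lemma 6.1.** *Let $D\lessdot E_1,E_2$ be moves into $p_1<p_2$, with labels $\gamma_1,\gamma_2$. Put $J=E_1\vee E_2$. Then $[D,J]$ is a polygon. One side is $D\lessdot E_2\lessdot J$, with labels $\gamma_2,\gamma_1$. The other has some length $m\ge2$ and labels*
$$\delta_i=u_i\gamma_1+u_{i-1}\gamma_2\quad(1\le i\le m),\qquad u_i=\frac{\sin(i\pi/m)}{\sin(\pi/m)}.$$
*If $m>2$, then $(\bar\gamma_1,\bar\gamma_2)=-2\cos(\pi/m)$.*

*Proof.* The sets $D$ and $E_2$ agree through position $p_1$. By Lemmas 4.1(3) and 4.3, $E_2$ admits a move into $p_1$. Its label is $\gamma_1$, so its result has cone $K(J)$ and equals $J$.

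Put $C=\operatorname{cone}(\gamma_1,\gamma_2)$ and let $\Pi$ be its linear span. By (10) and Lemma 4.2(3), every label in $[D,J]$ lies in $C$. The bump vectors $r_D(x)$ are linearly independent, so the only atoms of $[D,J]$ are $E_1$ and $E_2$.

Each $X\in[E_1,J]$ has cone $K(D)+C_X$ for some subcone $C_X\subseteq C$ containing $\gamma_1$. Such subcones are totally ordered by inclusion. So $[E_1,J]$ is a chain, and $[D,J]$ is a polygon.

Write its second side as $D=X_0\lessdot X_1\lessdot\dots\lessdot X_m=J$, with labels $\delta_1=\gamma_1,\delta_2,\dots,\delta_m$. By Lemma 4.1(2),
$$K(D)\cap\Pi\subseteq(-C)\cap V^+=\{0\}.$$
Hence $K(X_i)\cap\Pi=\operatorname{cone}(\delta_1,\dots,\delta_i)$. The rays of the $\delta_i$ therefore rotate strictly from that of $\gamma_1$ to that of $\gamma_2$. Labels project to roots, so $\delta_m=\gamma_2$.

Put $\delta_0=-\gamma_2$. For $0\le i<m$, both $-\delta_i$ and $\delta_{i+1}$ are bump vectors of $X_i$, by Lemma 4.2(1). By independence, they are its only bump vectors in $\Pi$. Lemma 4.2(2), applied to $X_{i-1}\to X_i$, now gives
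$$\delta_{i+1}=c_i\delta_i-\delta_{i-1},\qquad c_i\in\{0,(\bar\delta_{i-1},\bar\delta_i)\}\qquad(1\le i<m).$$

If $c_1=0$, then $m=2$ and we are done. Otherwise, positivity also excludes $c_i=0$ for $i\ge2$. Then $(\bar\delta_i,\bar\delta_{i+1})=2c_i-c_i=c_i$, so all the $c_i$ equal $-(\bar\gamma_1,\bar\gamma_2)$.

Thus $\delta_i=u_i\gamma_1+u_{i-1}\gamma_2$, where $u_0=0$, $u_1=1$ and $u_{i+1}=c_1u_i-u_{i-1}$. Since $u_1,\dots,u_{m-1}>0$ and $u_m=0$, these numbers form the positive eigenvector of the path on $m-1$ vertices. This gives $c_1=2\cos(\pi/m)$ and the stated values of $u_i$. ∎

Lemma 6.1 and reversal prove polygonality. In simply laced type, $(\bar\gamma_1,\bar\gamma_2)$ is an integer, so $m\le3$.

**Semidistributivity.** Fix a cover $A\lessdot A'$ with label $\gamma$, and put
$$Z=\{Y:Y\wedge A'=A\}=\{Y\ge A:\gamma\notin K(Y)\}.$$
We first show that $\gamma\in K^*(Y)$ for every $Y\in Z$. We have
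$$K^*(Y)+K^*(A')=K^*(A)=K^*(A')+\mathbb R_{\ge0}\gamma.$$
So $\gamma=v+a$ and $v=t\gamma+a'$ for some $v\in K^*(Y)$, $a,a'\in K^*(A')$ and $t\ge0$. Then $(1-t)\gamma=a+a'$. Nonnegativity and $\gamma\notin K^*(A')$ force $t=1$ and $a=a'=0$. Hence $\gamma=v\in K^*(Y)$.

Now suppose that $D,E_1,E_2$ in Lemma 6.1 lie in $Z$. If $J\notin Z$, then (10), applied to $E_2\lessdot J$, gives
$$\gamma\in K^*(E_2)\cap K(J)\subseteq\mathbb R_{\ge0}\gamma_1\subseteq K(E_1).$$
This contradicts $E_1\in Z$. So $J\in Z$.

The set $Z$ is order convex. Downward induction therefore shows that each of its elements lies below a unique maximal element of $Z$. In particular $A$ does, so $Z$ is an interval.

Suppose $X\wedge Y=X\wedge Y'=A<X\wedge(Y\vee Y')$. Choose $A\lessdot A'\le X\wedge(Y\vee Y')$. Then $Y,Y'\in Z$ but $Y\vee Y'\notin Z$, a contradiction. This proves meet-semidistributivity. Reversal proves join-semidistributivity.

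**Congruence uniformity.** We use two published results.

Reading [Re, Theorem 4] proves that a finite lattice is congruence normal if its covers have a labelling by a poset with the following property and its dual. Suppose distinct $E_1,E_2$ cover $D$, and take maximal chains of $[D,E_1\vee E_2]$ through $E_1$ and $E_2$. Then:

- the bottom label of each chain is the top label of the other;
- every other label is strictly greater than both bottom labels;
- the labels on each chain are distinct.

By Day [Da], a finite lattice is congruence uniform exactly when it is congruence normal and semidistributive.

Order our labels strictly by their coordinate sums. Since $u_i\ge1$ for $0<i<m$, Lemma 6.1 gives all three conditions. By polygonality, the intervals in the dual conditions are these same polygons, so the dual conditions hold too. This proves Theorem B. ∎

## 7. Proof of Theorem C

Let $W$ be finite. For $\pi\in W$ and $p\in\mathbb Z$, put
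$$C_p(\pi)=\{v\in V^+_{\ge p}:\bar v\in\operatorname{cone}\operatorname{Inv}\pi\},$$
$$B_p(\pi)=G(C_p(\pi)),\qquad H_p(\pi)=K(B_p(\pi)).$$
By Proposition 3.2,
$$K(D)\subseteq H_p(\pi)\quad\text{for every reduced }D\subseteq[p,\infty)\text{ with }w(D)\le\pi.\tag{11}$$
Since $[p,\infty)$ contains a reduced word for $\pi$, it follows that $w(B_p(\pi))=\pi$.

**Lemma 7.1.** *$H_p(\pi\vee\pi')=H_p(\pi)+H_p(\pi')$.*

*Proof.* Let $B=G(H_p(\pi)+H_p(\pi'))$. Then
$$K(B)=H_p(\pi)+H_p(\pi')\subseteq H_p(\pi\vee\pi'),$$
so $w(B)=\pi\vee\pi'$. Suppose the inclusion is strict. Proposition 5.1 gives a move from $B$ with label $\gamma\in V^+_{\ge p}$.

The vector $q\gamma\in K(B)$ is a positive combination of generators of $H_p(\pi)$ and $H_p(\pi')$. By nonnegativity, each generator used lies in $qV_{\ge p}$.

Represent such a generator, say of $H_p(\pi)$, by $M\in\mathcal F(C_p(\pi))$. The map $x\mapsto x^-$ is an automorphism of the quiver and its relations. The corresponding translate of $M$ is still supported in $[p,\infty)$, so it still belongs to $\mathcal F(C_p(\pi))$. Proposition 3.2(1) gives $q^{-1}[M]\in H_p(\pi)$.

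Summing over the generators gives $\gamma\in K(B)$, contrary to Lemma 4.2. ∎

**Lemma 7.2.** *If $E\subseteq[p,\infty)$ is reduced and $H_p(\pi)\subseteq K(E)$, then $\rho_E(x)\notin\operatorname{Inv}\pi$ for every bump $x\ge p$.*

*Proof.* Induct on $x-p$, and put $s=s_p$.

If $p\notin E$, then $e_p\notin H_p(\pi)$, so $\alpha_s\notin\operatorname{Inv}\pi$. This settles $x=p$. For $x>p$, use $H_{p+1}(\pi)\subseteq H_p(\pi)$ and induction.

If $p\in E$, then $H_p(s)=P_p\subseteq K(E)$. By Lemma 7.1, we may replace $\pi$ by $s\vee\pi$. Now $\{p\}\cup B_{p+1}(s\pi)$ is reduced with product $\pi$. By (11) and Lemma 4.1(3), $H_{p+1}(s\pi)\subseteq K(E_{>p})$.

Induction gives $\rho_E(x)\notin s\operatorname{Inv}(s\pi)$. Also $\rho_E(x)\ne\alpha_s$, because $\alpha_s\in\operatorname{Inv}w(E_{<x})$. Finally, $\operatorname{Inv}\pi=\{\alpha_s\}\cup s\operatorname{Inv}(s\pi)$. ∎

Let $\hat0$ and $\hat1$ be the bottom and top of $\mathcal R(Q,w)$. By (9) and (11), $\hat1=B_1(w)$.

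**Lemma 7.3.** *For $\pi\le w$, we have $K(\kappa(\pi))=K(\hat0)+H_1(\pi)$.*

*Proof.* Put $D=\kappa(\pi)$. Let $\operatorname{ht}$ be the sum of the simple-root coordinates. For each bump $x$, put $h_x=\operatorname{ht}(\pi^{-1}\rho_D(x))$. This is positive for $x\in[1,N]$. Lemma 4.1(1) gives
$$\operatorname{ht}(\pi^{-1}\bar v)=\sum_{x\notin D}h_x\,\omega_{D,x}(v).$$
Define $\theta=\sum_{x\notin D}\max(h_x,0)\,\omega_{D,x}$. This functional is nonpositive on $K(D)$.

If $h_x<0$, then $x\notin[1,N]$. Since $T_D=T_{\hat1}$, we then have $\omega_{D,x}=\omega_{\hat1,x}$, which is nonpositive on $K(\hat1)\supseteq H_1(\pi)$. Hence
$$\theta(v)\le\operatorname{ht}(\pi^{-1}\bar v)\le0\qquad(v\in H_1(\pi)).$$

By (9), $J=G(K(D)+H_1(\pi))$ lies above $D$ in $\mathcal R(Q,w)$. We have shown that $\theta\le0$ on $K(J)$. But the label $r_D(p)$ of any upper cover of $D$ has $\theta(r_D(p))=h_p>0$. Thus $J=D$, and Proposition 3.2 gives $H_1(\pi)\subseteq K(D)$.

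It follows that $D'=G(K(\hat0)+H_1(\pi))$, whose cone is $K(\hat0)+H_1(\pi)$, lies below $D$. If $D'\ne D$, choose $D'\le E\lessdot D$, and let $\gamma$ be the label of this cover.

By Lemma 4.2(1), $-\bar\gamma=\rho_D(j)$ for a bump $j\in[1,N]$. The definition of $\kappa$ gives $\bar\gamma\in\operatorname{Inv}\pi$. But $\bar\gamma$ is also the root of a bump of $E$ in $[1,N]$, and $H_1(\pi)\subseteq K(E)$. This contradicts Lemma 7.2. ∎

Lemmas 7.1 and 7.3 give
$$K(\kappa(\pi\vee\pi'))=K(\kappa(\pi))+K(\kappa(\pi')).$$
So $\kappa$ preserves joins.

At a bump $x$ of $D\in\mathcal R(Q,w)$, we have $\rho_D^{\rm rev}(x)=w^{-1}\rho_D(x)$. Hence $\kappa^{\rm rev}(w^{-1}\pi)=\kappa(\pi)$. The map $\pi\mapsto w^{-1}\pi$ is an anti-isomorphism from $[e,w]$ to $[e,w^{-1}]$. Since $\kappa^{\rm rev}$ preserves joins, $\kappa$ preserves meets. This proves Theorem C. ∎

## 8. Scope of the hypotheses

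Every prefix of a power of a Coxeter word is alternating. So are the words $c^kw_0(c)$ defining the multi-cluster complexes of [CLS]. Thus the facets of every multi-cluster complex, in every finite type, form a congruence uniform lattice.

Alternation cannot simply be dropped. Take $m_{st}=3$, $Q=sttst$ and $w=sts$. Both $\{1,2,4\}$ and $\{2,4,5\}$ are maximal, because the flip between them violates (L2) at position $3$.

Condition (L2) cannot be dropped either. The order generated by all increasing flips already fails to be a lattice for the pipe dreams of $12543$ [BCCP, §2.1].
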